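\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Problem}{Problem}

\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Normed planes with the Dowker property]{Normed planes with the Dowker property for the areas of inscribed disk-polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Dowker, the largest area of an $n$-gon inscribed in a plane convex body is a concave function of $n$. Basit and L\'angi showed that this fails for a typical origin-symmetric convex disk $C$ if $n$-gons are replaced by intersections of $n$ translates of $C$. We determine all $C$, apart from decagons, for which it holds. They are the polygons with at most eight sides, and the disks with continuous positive curvature that satisfy an explicit inequality. Every other smooth disk violates Dowker's inequality for every $n\geq 4$. We deduce that the inequality holds for all disks of elliptic type, and that it survives all small $C^s$-perturbations of the Euclidean disk if and only if $s\geq 7/2$.
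\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1944 Dowker \cite{Dowker} proved that the maximal areas of the $n$-gons inscribed in a plane convex body form a concave sequence, and that the minimal areas of the circumscribed $n$-gons form a convex one. These statements, and their counterparts for perimeter, also make sense in spindle convexity, where half-planes are replaced by the translates of a fixed convex disk $C$ (see \cite{Mayer, BLNP, LNT} and the survey \cite{BLN}). For a Euclidean disk $C$, all four were proved by G. Fejes T\'oth and Fodor \cite{FF}.

Basit and L\'angi \cite{BL} extended three of the four statements to the unit disk $C$ of an arbitrary normed plane. They showed that the fourth one, on inscribed areas, fails for a typical $C$ with respect to Hausdorff distance. In \cite{BL2} they studied a sufficient condition for it, called the Quadrangle Property. They proved that this condition typically fails even if disks are compared by the uniform distance of their radii of curvature, and asked whether the fourth statement itself does so. Our goal is to characterize the disks for which the fourth statement is true.

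A convex disk is a compact, convex planar set with nonempty interior, and $\KK_o$ is the family of origin-symmetric convex disks. A disk is \emph{smooth} if it has only one supporting line at each boundary point. It is of class $C^2_+$ if its boundary has continuous, positive curvature. For $C\in\KK_o$, a disk is \emph{$C$-convex} if it is an intersection of translates of $C$, and $\conv_C X$ is the intersection of the translates containing $X$. Intersections of $n$ translates are the same as $C$-hulls of at most $n$ points \cite[Lemma 1]{BL}. Thus, the quantity we study is
\[
\hat a_n^C(K)=\max\{\area(\conv_C X): X\subset K,\ |X|\leq n\}.
\]

\begin{Definition}
Let $n\geq4$. We say that $C\in\KK_o$ satisfies $(D_n)$ if
\[
\hat a_{n-1}^C(K)+\hat a_{n+1}^C(K)\leq 2\hat a_n^C(K)
\]
for every $C$-convex disk $K$. It has the \emph{Dowker property} if it satisfies $(D_n)$ for all $n\geq 4$.
\end{Definition}

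\begin{Definition}\label{defn:T}
Let $C\in\KK_o$ be of class $C^2_+$. A \emph{$C$-triangle} is an intersection of three translates of $C$ having three vertices $p,q,z$. The \emph{apex} of a side is the common point of the tangent lines at its two ends. Let $m,m',m''$ be the apexes of the sides $pq,qz,zp$, and let $\kappa_p,\kappa_q$ be the curvatures of the side $pq$ at its ends. Set
\[
l_p=|m-p|,\quad l_q=|m-q|,\quad \alpha=\angle pmm'',\quad \beta=\angle qmm',\quad \vartheta=\pi-\angle pmq.
\]
We say that $C$ satisfies the \emph{triangle condition} if, for every side $pq$ of every $C$-triangle,
\begin{equation}\label{eq:T}
\kappa_pl_p(\cot\alpha+\cot\vartheta)+\kappa_ql_q(\cot\beta+\cot\vartheta)\geq1 .
\end{equation}
\end{Definition}

Our main result is the following.

\begin{Theorem}\label{thm:main}
Assume that $C\in\KK_o$ is not a decagon. Then $C$ has the Dowker property if and only if either $C$ is a polygon with at most eight sides, or $C$ is of class $C^2_+$ and satisfies the triangle condition.
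\end{Theorem}

The proof also shows where concavity is lost.

\begin{Theorem}\label{thm:where}
Assume that $C\in\KK_o$ does not have the Dowker property. If $C$ is smooth, then it violates $(D_n)$ for every $n\geq4$. If $C$ is neither smooth nor a decagon, then it violates $(D_5)$.
\end{Theorem}

Decagons satisfy $(D_n)$ for all $n\geq5$. We do not decide which of them satisfy $(D_4)$.

\begin{Remark}
A typical element of $\KK_o$ is smooth \cite{Klee}. The disks of class $C^2_+$ form a meagre set, since for each $k$ the disks having a Euclidean disk of radius $1/k$ as a summand form a closed, nowhere dense set. Thus, Theorems~\ref{thm:main} and \ref{thm:where} contain \cite[Theorem 3]{BL}, which says that a typical $C$ violates every $(D_n)$.
\end{Remark}

We give two applications. Let $\rho$ denote the radius of curvature of $C$ as a function of the angle of the outer normal. A disk of class $C^2_+$ is of \emph{elliptic type} if $\rho^{-1/3}$ is a support function (cf. \cite[Section 10.5]{Schneider}). If $\rho$ is twice continuously differentiable, this means that the affine curvature is nonnegative.

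\begin{Theorem}\label{thm:elliptic}
Every $C\in\KK_o$ of elliptic type has the Dowker property.
\end{Theorem}

For real $s\geq2$, let $\KK_o^s$ consist of the disks of class $C^2_+$ in $\KK_o$ for which $\rho$ belongs to the H\"older space $C^{s-2}$. We equip it with the topology given by the norm of this space.

\begin{Theorem}\label{thm:threshold}
\begin{itemize}
\item[(a)] There is an absolute constant $\delta>0$ such that $C\in\KK_o^{7/2}$ has the Dowker property whenever $(\log\rho)'$ is $\frac12$-H\"older with constant at most $\delta$. In particular, if $s\geq 7/2$, then all disks in a neighborhood of the Euclidean disk in $\KK_o^s$ have this property.
\item[(b)] If $2\leq s<7/2$, then the disks violating $(D_n)$ for all $n\geq4$ form an open, dense subset of $\KK_o^s$.
\end{itemize}
\end{Theorem}

\begin{Remark}
The space $\KK_o^2$ is the space $\KK^{PM}_{o,2+}$ of \cite{BL2}. Hence the case $s=2$ of (b) answers the question mentioned above, which is part of \cite[Problem 1]{BL2}.
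\end{Remark}

Section~\ref{sec:prelim} contains notation and lemmas. We prove Theorems~\ref{thm:main} and \ref{thm:where} in Section~\ref{sec:main}, and Theorems~\ref{thm:elliptic} and \ref{thm:threshold} in Section~\ref{sec:appl}. Section~\ref{sec:open} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

In Subsection~\ref{subsec:area} we differentiate the area of a $C$-polygon. In Subsection~\ref{subsec:quad} we derive a restricted quadrangle inequality from the triangle condition. Boundaries are oriented counterclockwise, and $h_X$ is the support function of $X$.

\subsection{The area of a $C$-polygon}\label{subsec:area}

We use the following standard facts (see \cite[Section 2.1]{BL}, \cite{LNT} and \cite[Section 3.2]{Schneider}).

The $C$-convex disks are the summands of $C$ with nonempty interior. Thus, if $K$ is $C$-convex and has outer normal $\nu$ at $x$, then $K$ lies in a translate of $C$ with outer normal $\nu$ at $x$. Also, a closed curve composed of translates of nonoverlapping arcs of $\bd C$, in their cyclic order, bounds a $C$-convex set. A $C$-convex disk of $C$-diameter $2$ is the $C$-hull of two points, so only disks of $C$-diameter less than $2$ are of interest.

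If $\|q-p\|_C<2$, the part of $\bd\conv_C\{p,q\}$ running from $p$ to $q$ is the \emph{$C$-arc} $pq$. It is a translate of an arc of $\bd C$, and depends continuously on $p$ and $q$. We call it \emph{straight} if it is a segment. If $x_1,\dots,x_k$ lie in this cyclic order on the boundary of a $C$-convex disk, then their $C$-hull is bounded by the $C$-arcs $x_ix_{i+1}$. Hence its area is
\[
\sum_i F(x_i,x_{i+1}),\qquad\text{where}\quad F(p,q)=\tfrac12\det(p,q)+S(q-p),
\]
and $S(q-p)$ is the area between the $C$-arc $pq$ and its chord. The maximum $\hat a_n^C(K)$ is attained by $n$ points of $\bd K$. We call such a system of points a \emph{maximal $n$-set}.

For the rest of this section $C$ is smooth. A \emph{$C$-polygon} is the $C$-hull of a finite set $X$, and its \emph{vertices} are its nonsmooth boundary points. They belong to $X$. If the $C$-arc $pq$ is not straight, then it turns by an angle in $(0,\pi)$ and has an apex $m$. We put
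\[
u^-(p,q)=m-p,\qquad u^+(p,q)=q-m .
\]

For disks of class $C^2_+$, the mixed derivative below was computed in another form in \cite{BL2}. Its sign is a twist condition; for the role of such conditions in Dowker-type theorems, see \cite{AT}.

\begin{Lemma}\label{lem:der}
Let the $C$-arc $pq$ be nonstraight, and set $u_1=u^-(p,q)$, $u_2=u^+(p,q)$ and $\Delta=\det(u_1,u_2)$. Near $(p,q)$ the functions $u^\pm$ are continuous and $F$ is continuously differentiable, with
\[
\partial_pF[w]=-\det(\tfrac12p+u_1,w),\qquad \partial_qF[w]=\det(\tfrac12q-u_2,w).
\]
Assume also that $\bd C$ has curvatures $\kappa_p,\kappa_q$ at the points corresponding to $p,q$, and put $k_1=\kappa_p|u_1|^3/\Delta$, $k_2=\kappa_q|u_2|^3/\Delta$. Then $u^\pm$ are differentiable at $(p,q)$, and for $a=u_1-\sigma u_2$ and $b=u_2-\tau u_1$,
\begin{equation}\label{eq:mixed}
\partial_p\partial_qF[a,b]=\det(b,\partial_pu^+[a])=\Delta(k_1\tau+k_2\sigma-\sigma\tau).
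\end{equation}
\end{Lemma}

\begin{proof}
We use coordinates in the basis $u_1,u_2$. By the Inverse Function Theorem, the ends of the corresponding arc of $\bd C$ are $C^1$ functions of $q-p$. Change $q-p$ by $w=(w_1,w_2)$. To first order the ends move by $(-w_1,0)$ and $(0,w_2)$, and so $S$ grows by $\frac12(w_1+w_2)\Delta=\frac12\det(u_1-u_2,w)$. This gives the first derivatives.

If the curvatures exist, then to first order the tangent directions become $(1,-k_1w_1)$ and $(-k_2w_2,1)$. Hence the apex moves by $(k_2w_2,-k_1w_1)$, and $u^+$ changes by $(-k_2w_2,\,w_2+k_1w_1)$. Taking $w=-a$ yields (\ref{eq:mixed}).
\end{proof}

If $x^-x$ and $xx^+$ are consecutive nonstraight sides, let
\[
d(x)=u^+(x^-,x)+u^-(x,x^+)
\]
be the vector joining their apexes. By Lemma~\ref{lem:der},
\begin{equation}\label{eq:grad}
\partial_x\bigl(F(x^-,x)+F(x,x^+)\bigr)[w]=\det(w,d(x)).
\end{equation}

\begin{Remark}\label{rem:first}
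Let $x$ be a point of a maximal set in $K$ for which $d(x)$ is defined. Moving $x$ along $\bd K$ in both directions, we see that $K$ lies on the left of the line through $x$ with direction $d(x)$. Thus, if $d(x)$ is strictly between the one-sided tangents of $K$ at some vertex of $K$, then $x$ is that vertex.
\end{Remark}

\begin{Remark}\label{rem:lip}
Fix a $C$-polygon $P$. If $X$ consists of $n$ boundary points of a $C$-convex disk, each within distance $r$ of $P$, then $\area(\conv_CX)\leq\area(P)+O(r)$ as $r\to0$. Indeed, a homothety of ratio $1-O(r)$ maps $X$ into $P$. Furthermore, $F$ is locally Lipschitz, since $S$ is continuous and has locally bounded gradient where it is not zero.
\end{Remark}

Consider now a $C$-triangle $pqz$ without straight sides, and let $a=d(p)$, $b=d(q)$. Its vertices and apexes form the convex hexagon $pmqm'zm''$, and $a=m-m''$, $b=m'-m$. Hence $a$ and $b$ are positive multiples of $u_1-\sigma u_2$ and $u_2-\tau u_1$, where
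\begin{equation}\label{eq:st}
\sigma=\frac{\det(a,u_1)}{\det(a,u_2)}>0,\quad \tau=\frac{\det(u_2,b)}{\det(u_1,b)}>0,\quad
1-\sigma\tau=\frac{\Delta\det(a,b)}{\det(a,u_2)\det(u_1,b)}>0.
\end{equation}
The two terms on the left of (\ref{eq:T}) are $k_1/\sigma$ and $k_2/\tau$. Thus, (\ref{eq:T}) is equivalent to
\begin{equation}\label{eq:T2}
\partial_p\partial_qF[d(p),d(q)]\geq0 .
\end{equation}

\subsection{Consequences of the triangle condition}\label{subsec:quad}

In this subsection $C$ is of class $C^2_+$ and satisfies the triangle condition.

Let $pq$ be a side of a $C$-polygon $P$ with at least three vertices, and let $W$ be the intersection of the translates of $C$ carrying the other sides. Each of these translates meets $W$ in a connected part of its boundary, because $W$ contains the $C$-arcs joining its points. Thus, $T=\cl(W\setminus P)$ is bounded by $pq$ and by the prolongations of the two adjacent sides. We call $T$ the \emph{cap} over $pq$. If $t\in T$, then $t$ and the vertices of $P$ lie on the boundary of their $C$-hull, with $t$ between $p$ and $q$. If $t\in\inter T$, then all of them are vertices.

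By adding caps we can enlarge $P$ to a $C$-triangle that has the side $pq$ and prolongs its two neighbors. This does not decrease $\sigma$ or $\tau$. Hence (\ref{eq:T2}) holds for every side of $P$.

In the next two lemmas $z=z'$ is allowed, and we write
\begin{align*}
A(s,t)&=F(z,s)+F(s,t)+F(t,z')+F(z',z),\\
E(x,y,w)&=F(x,y)+F(y,w)-F(x,w).
\end{align*}
Thus $A(s,t)$ is the area of the $C$-polygon $zstz'$, and $E(x,y,w)$ is the area gained by inserting $y$ between $x$ and $w$. By Lemma~\ref{lem:der},
\begin{equation}\label{eq:dE}
\partial_wE(x,y,w)[v]=\det\bigl(u^+(x,w)-u^+(y,w),v\bigr).
\end{equation}
In particular, if $x,y,w$ are consecutive vertices, then prolonging the side $yw$ beyond $w$ increases $E$. By symmetry, so does prolonging $xy$ beyond $x$.

\begin{Lemma}\label{lem:turn}
Let $z,x_1,x_2,t,z'$ be the vertices of a $C$-polygon, in this order, and let $b(s)=u^+(s,t)+u^-(t,z')$. If $A(x_2,t)<A(x_1,t)$, then $b(x_1)$ and $b(x_2)$ are not parallel.
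\end{Lemma}

\begin{proof}
Let $T$ be the cap over the side $x_1t$ of $zx_1tz'$. Let $D_\varphi$ be the translate of $C$ whose boundary passes through $t$ with tangent angle $\varphi$. The $C$-arc $x_it$ lies on $\bd D_{\varphi_i}$, where $\varphi_1<\varphi_2$.

For $\varphi\in[\varphi_1,\varphi_2]$, the curve $\bd D_\varphi$ crosses $T$ from a point on the prolongation of $zx_1$ to $t$. Along this arc $A(\cdot,t)$ has negative derivative by (\ref{eq:grad}). Its initial value is at least $A(x_1,t)$, and its final value is less than $A(x_1,t)$. So the arc contains a unique point $s(\varphi)$ with $A(s(\varphi),t)=A(x_1,t)$. This point is a $C^1$ function of $\varphi$, and $s(\varphi_1)=x_1$.

By (\ref{eq:grad}), $s'$ is parallel to the vector $d(s)$ of the polygon $zstz'$. The center of $D_\varphi$ moves in the direction $-u^+(s,t)$, and $s$ stays on $\bd D_\varphi$. Therefore $\det(s',u^-(s,t))>0$, which means that $s'$ is a positive multiple of $d(s)$. Since $b(s)=d(t)$, (\ref{eq:mixed}) and (\ref{eq:T2}) give
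\[
\det\Bigl(b(s),\frac{d}{d\varphi}b(s)\Bigr)\geq0 .
\]
Thus $b(s(\varphi))$ never turns clockwise.

As $A(x_2,t)<A(x_1,t)$, the point $x_2$ is strictly between $s(\varphi_2)$ and $t$. Moving $s$ from $s(\varphi_2)$ to $x_2$ shortens $u^+(s,t)$ and keeps its direction, so $b(s)$ turns strictly counterclockwise. During both motions $b(s)$ stays between $u^+(x_1,t)$ and $u^-(t,z')$, whose angle is less than $\pi$. The assertion follows.
\end{proof}

\begin{Lemma}\label{lem:quad}
Let $z,x_1,x_2,x_3,x_4,z'$ be the vertices of a $C$-polygon, in this order. Assume that $A(x_2,x_4)\leq A(x_1,x_4)$, and that $A(x_1,t)\leq A(x_1,x_4)$ for every $t$ on the side $x_3x_4$. Then
\begin{equation}\label{eq:quad}
F(x_1,x_3)+F(x_2,x_4)\geq F(x_1,x_4)+F(x_2,x_3).
\end{equation}
\end{Lemma}

\begin{proof}
Moving $x_2$ slightly along the $C$-arc $x_2x_4$ and using continuity, we may assume that $A(x_2,x_4)<A(x_1,x_4)$. Let $T$ be the cap over the side $x_2x_4$ of $zx_1x_2x_4z'$, and let $g(t)=E(x_1,x_2,t)$. We have to show that $g(x_3)\leq g(x_4)$.

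Suppose not. The function $A(x_2,t)-A(x_1,t)$ differs from $g$ by a constant. Hence there is some $\gamma$ with $0<g(x_4)<\gamma<g(x_3)$ such that $A(x_2,t)<A(x_1,t)$ on the compact set $L=\{t\in T:g(t)=\gamma\}$. Let $t^*$ minimize $A(x_1,\cdot)$ on $L$. Since $L$ meets the side $x_3x_4$, we have $A(x_1,t^*)\leq A(x_1,x_4)$.

On the prolongation of $x_1x_2$ we have $g=0$, and on the $C$-arc $x_2x_4$ we have $g\leq g(x_4)$. On the rest of $\bd T$, which prolongs $x_4z'$, we have $A(x_1,t)>A(x_1,x_4)$ by inclusion. Therefore $t^*\in\inter T$, and the gradients of $g$ and $A(x_1,\cdot)$ at $t^*$ are linearly dependent. By (\ref{eq:grad}) and (\ref{eq:dE}), this says that $\det(b(x_1),b(x_1)-b(x_2))=0$ for $t=t^*$. This contradicts Lemma~\ref{lem:turn}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:where}}\label{sec:main}

Let $C$ be a $2k$-gon and let $K$ be $C$-convex. Every side normal of $K$ is a side normal of $C$. Hence there are $k$ points of $K$ meeting all $2k$ supporting lines of $K$ with the side normals of $C$, and their $C$-hull is $K$. So $(D_n)$ holds for $n\geq k$. This settles polygons with at most eight sides, and proves our remark on decagons. The two theorems now follow from three statements, proved in the next three subsections.
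\begin{itemize}
\item[(i)] A disk of class $C^2_+$ satisfying the triangle condition has the Dowker property.
\item[(ii)] A smooth disk satisfying $(D_n)$ for some $n\geq4$ is of class $C^2_+$ and satisfies the triangle condition.
\item[(iii)] A nonsmooth disk violates $(D_5)$, unless it is a polygon with at most ten sides.
\end{itemize}

\subsection{The proof of (i)}

By continuity, we may replace $K$ by $\lambda K$ with $\lambda<1$. Then any boundary points of $K$ are vertices of their $C$-hull. Let $z,p,q,z'$ be consecutive points of a maximal $(n-1)$-set. By maximality and Lemma~\ref{lem:quad}, (\ref{eq:quad}) holds for $p,x,y,q$ whenever these points lie in this order on $\bd K$; if $x=p$ or $y=q$, it is trivial. We also need a version for three points.

\begin{Claim}\label{cl:ear}
If $x,y,w$ are distinct points in this order on the closed arc of $\bd K$ from $p$ to $q$, then $E(x,y,w)\leq E(p,y,q)$.
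\end{Claim}

\begin{proof}
If $x=p$ or $w=q$, this is (\ref{eq:quad}). Otherwise, prolong the side $xy$ beyond $x$ until it meets the prolongation of $zp$. The function $A(\cdot,q)$ is at most $A(p,q)$ at $x$, and greater than $A(p,q)$ at the meeting point. So the prolongation contains a point $x^*$ with $A(x^*,q)=A(p,q)$, and $z,p,x^*,y,w,q,z'$ are the vertices of a $C$-polygon.

For $t$ on the side $wq$, Lemma~\ref{lem:quad} for $p,x^*,t,q$ gives
\[
A(x^*,t)-A(x^*,q)\leq A(p,t)-A(p,q)\leq0 .
\]
Furthermore, $A(y,q)\leq A(p,q)=A(x^*,q)$. Hence Lemma~\ref{lem:quad} applies to $x^*,y,w,q$. It also applies to $p,x^*,y,q$, and we obtain
\[
E(x,y,w)\leq E(x^*,y,w)\leq E(x^*,y,q)\leq E(p,y,q).\qedhere
\]
\end{proof}

We finish with Dowker's exchange of sides \cite{Dowker}. Lift a maximal $(n-1)$-set and a maximal $(n+1)$-set to increasing sequences $(x_i)$ and $(y_i)$ on the universal cover of $\bd K$. By the pigeonhole principle, we may assume that $y_{-1}<x_0\leq y_0<y_1<x_1$. Let $i\geq0$ be the least index with $y_{i+2}\leq x_{i+1}$. Then $x_i<y_{i+1}$, and $i\leq n-2$ because $y_n<x_{n-1}$. Consider the $n$-sets
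\[
\{x_0,y_1,\dots,y_{i+1},x_{i+1},\dots,x_{n-2}\},\qquad \{y_0,x_1,\dots,x_i,y_{i+2},\dots,y_n\}.
\]
The sum of the areas of their $C$-hulls is at least $\hat a^C_{n-1}(K)+\hat a^C_{n+1}(K)$. If $i\geq1$, this follows from (\ref{eq:quad}) for $x_0,y_0,y_1,x_1$ and for $x_i,y_{i+1},y_{i+2},x_{i+1}$. If $i=0$, it is Claim~\ref{cl:ear}. This proves (i).

\subsection{The proof of (ii)}

Let $C$ be smooth and satisfy $(D_n)$ for some $n\geq4$. Statement (ii) follows from the next two lemmas.

\begin{Lemma}\label{lem:nec}
Let $pqz$ be a $C$-triangle without straight sides. If $\bd C$ has curvatures at the points corresponding to the ends of $pq$, then (\ref{eq:T2}) holds.
\end{Lemma}

\begin{proof}
Suppose not. We construct a disk with two maximal $n$-sets, and perform Dowker's exchange backwards.

\textbf{Step 1}. Cutting off small corners near $z$, we obtain a $C$-polygon $P$ with exactly $n-1$ vertices whose side $pq$ still violates (\ref{eq:T2}). We can avoid straight sides, since the segments in $\bd C$ have only countably many directions. From now on $z,p,q,z'$ are consecutive vertices of $P$, and $\nu(x)$ is the outer unit normal of a side at $x$.

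Fix points $y_0$ on $zp$ and $y_0'$ on $qz'$ where the normal differs from the normals at both ends of the side. For some $\theta\in(0,1)$ to be chosen later, put
\[
a=u^-(p,q)+\theta u^+(z,p),\qquad b=u^+(p,q)+\theta u^-(q,z').
\]
For $0\leq\eta\leq\varepsilon$, let $K$ be the $C$-hull of $P$ and the points
\[
y=y_0+\eta\nu(y_0),\quad y'=y_0'+(\varepsilon-\eta)\nu(y_0'),\quad \bar p=p+\varepsilon^2a,\quad \bar q=q-\varepsilon^2b .
\]
The vectors $a$ and $b$ are strictly between the one-sided tangents of $P$ at $p$ and $q$, respectively. So, for small $\varepsilon$, the new points and the vertices of $P$ lie on $\bd K$, in the order $z,y,p,\bar p,\bar q,q,y',z',\dots$.

\textbf{Step 2}. Let $\varepsilon\to0$ along a sequence, with arbitrary values of $\eta$, and let $X$ be a maximal $n$-set in $K$. We may assume that $X$ converges. The $C$-hull of the limit is $P$, so $n-1$ points of $X$ tend to the vertices of $P$. Let the remaining point $e$ tend to $e_0$.

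By (\ref{eq:grad}), adding a suitable one of $y,y'$ to $P$ increases the area by at least $c_0\varepsilon$. By Remark~\ref{rem:lip}, some point of $X$ is then at distance at least $c_1\varepsilon$ from $P$. Here and below, $c_i>0$ are independent of $\theta$.

Let $D$ be the translate of $C$ carrying $zp$. The side $zy$ of $K$ is carried by $D+v$, where $|v|=O(\eta)$. As $z$ is on the boundary of both translates, $\langle v,\nu(z)\rangle=o(\varepsilon)$. Since $K\subset D+v$, points of $K$ tending to a point $x$ of $zp$ are at distance at most $O(\eta)|\nu(x)-\nu(z)|+o(\varepsilon)$ from $D$. The same holds with $p$ in place of $z$. Analogous bounds hold along $qz'$, with $\varepsilon-\eta$ in place of $\eta$. The translates carrying the other sides of $P$ contain $K$ up to an error $O(\varepsilon^2)$.

The distance of a point from $P$ is at most a constant times its largest distance from these translates. Hence the distant point of $X$ is $e$. Moreover, $e_0$ belongs to the compact set $Z$ of those points of $zp$ and $qz'$ whose normal differs by at least $c_2$ from the normals at both ends of the side. If $\eta=\varepsilon$ along the sequence, then $e_0$ is on $zp$. If $\eta=0$, it is on $qz'$.

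For $e_0\in Z$ on $zp$ we have $u^+(e_0,p)=\lambda u^+(z,p)$ with $0<\lambda<1$. For $e_0\in Z$ on $qz'$ we have $u^-(q,e_0)=\lambda u^-(q,z')$ with $0<\lambda<1$. By compactness, we can fix $\theta<1$ greater than all these values $\lambda$, and so close to $1$ that $\partial_p\partial_qF[a,b]<0$.

\textbf{Step 3}. Assume that $e_0$ is on $zp$. For the point $x\in X$ near $p$, the vector $d(x)$ tends to $u^-(p,q)+\lambda u^+(z,p)$. This is strictly between $a$ and $u^-(p,q)$, the limiting directions of the one-sided tangents of $K$ at $\bar p$. So $x=\bar p$ by Remark~\ref{rem:first}. For the point near $q$, the limit of $d(x)$ is strictly between $b$ and $u^-(q,z')$, and so $x=q$. In the same way, the other vertices of $P$ belong to $X$. The case when $e_0$ is on $qz'$ is symmetric.

Consequently, for a sufficiently small fixed $\varepsilon$ and all $\eta$, every maximal $n$-set is obtained from the vertex set of $P$ in one of two ways:
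\begin{itemize}
\item[(I)] $p$ is replaced by $\bar p$, and a point $e$ between $z$ and $p$ is added;
\item[(II)] $q$ is replaced by $\bar q$, and a point $e'$ between $q$ and $z'$ is added.
\end{itemize}
Each type occurs for a closed set of values of $\eta$. Type (I) occurs for $\eta=\varepsilon$, and type (II) for $\eta=0$. So both occur for some $\eta$. For this $\eta$, compare the two maximal sets with $P$ and with the $(n+1)$-set obtained by making both modifications. We get
\begin{multline*}
\hat a^C_{n-1}(K)+\hat a^C_{n+1}(K)-2\hat a^C_n(K)\geq F(p,q)+F(\bar p,\bar q)-F(\bar p,q)-F(p,\bar q)\\
=-\varepsilon^4\,\partial_p\partial_qF[a,b]+o(\varepsilon^4)>0,
\end{multline*}
contrary to $(D_n)$.
\end{proof}

\begin{Lemma}\label{lem:reg}
The disk $C$ is of class $C^2_+$.
\end{Lemma}

\begin{proof}
In an arbitrary Cartesian coordinate system, write the lower boundary of $C$ as the graph of a convex $C^1$ function $g$. Let $J_r=\{|g'|\leq r\}$. Let $\mu$ be the atomless measure $dg'$, and let $f=g''$ where it exists. For a \emph{window} $[x,x+h]\subset J_1$, put
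\[
M(x)=\mu([x,x+h]),\qquad W(x)=\int_x^{x+h}(t-x)(x+h-t)\,d\mu(t)\leq\frac{h^2}{4}M(x).
\]
If $M>0$, let $x+\xi$ be the centroid of $\mu$ on the window, and let $\eta=h-\xi$. Then $W'=(2\xi-h)M$. Let $\omega(h)$ be the supremum of $M$ over all windows of length at most $h$ in all coordinate systems. By smoothness, $\omega(h)\to0$ as $h\to0$. Below $h$ is small, and all bounds are uniform in the coordinate system.

\textbf{Step 1}. Let $M>0$, and let $pq$ be the arc over the window. Then $u_1=\xi(1,g'(x))$ and $u_2=\eta(1,g'(x+h))$. For almost every $x$,
\[
k_1=\frac{f(x)\xi^2}{\eta M},\qquad k_2=\frac{f(x+h)\eta^2}{\xi M}.
\]
Fix a short vector $v$, pointing almost vertically upwards and not parallel to a segment of $\bd C$. Finitely many such vectors serve all coordinate systems. For small $h$, the points $p,q,p+v$ are the vertices of a $C$-triangle without straight sides, in which $d(p)$ and $d(q)$ have slopes of absolute value at least $2$. By (\ref{eq:st}), $1/\sigma\leq(1+M)\eta/\xi$ and $1/\tau\leq(1+M)\xi/\eta$. Hence Lemma~\ref{lem:nec} yields
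\[
(1+M)\bigl(\xi f(x)+\eta f(x+h)\bigr)\geq M
\]
for almost every $x$. For fixed $h$, differentiating $\xi M=\int_x^{x+h}(t-x)\,d\mu(t)$ gives the identity of measures $M\,d\xi=\xi\,d\mu(x)+\eta\,d\mu(x+h)-M\,dx$. Since $d\mu\geq f\,dx$, we obtain
\begin{equation}\label{eq:xi}
d\xi\geq-M\,dx\qquad\text{on }\{M>0\}.
\end{equation}

\textbf{Step 2}. We show that every window in $J_{1/2}$ with $M>0$ satisfies
\begin{equation}\label{eq:centre}
|2\xi/h-1|\leq2\sqrt{\omega(h)}.
\end{equation}
By symmetry, assume that $2\xi(x)-h=\gamma h$ with $0<\gamma\leq1$. Put $I(t)=\int_x^tM$. By (\ref{eq:xi}), as long as $M$ stays positive we have $W'\geq(\gamma h-2I)I'$, and so
\[
W(t)\geq W(x)+\gamma hI(t)-I(t)^2 .
\]
Hence $W$, and with it $M$, does stay positive while $I\leq\gamma h$. Since $I(t)\geq h\mu([x+h,t])$, the value $I=\gamma h/4$ is reached before the window leaves $J_1$. There $\frac3{16}\gamma^2h^2\leq W\leq\frac14h^2\omega(h)$, which proves (\ref{eq:centre}).

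In particular, $\bd C$ contains no segment. Indeed, if such a segment is made horizontal, then a short window protruding slightly beyond its end violates (\ref{eq:centre}). So $M>0$ for all windows.

\textbf{Step 3}. Let $2\sqrt{\omega(h)}\leq1/9$. Applying (\ref{eq:centre}) to the first and to the last three quarters of a window, we see that each outer quarter has at most five times the measure of the middle half. Thus $M\leq60W/h^2$, and
\[
|(\log W)'|\leq120\sqrt{\omega(h)}/h
\]
for windows in $J_{1/2}$. The function $f_h(x)=6h^{-3}W(x-h/2)$ equals $\mu*\phi_h$, where $\phi_h$ is a probability density supported on $[-h/2,h/2]$. Since $f_h*\phi_{h/2}=f_{h/2}*\phi_h$, the last estimate implies that
\begin{equation}\label{eq:dyadic}
|\log f_h-\log f_{h/2}|=O\bigl(\sqrt{\omega(h)}\bigr)\qquad\text{on }J_{1/4}.
\end{equation}
As $\omega(h)\to0$, this gives $f_h=O(h^{-1/2})$ for $h=2^{-j}$. So $M=O(\sqrt h)$ for windows centered in $J_{1/4}$. The coordinate system being arbitrary, $\omega(h)=O(\sqrt h)$. Now the bounds in (\ref{eq:dyadic}) are summable over $h=2^{-j}$, and $\log f_{2^{-j}}$ converges uniformly on $J_{1/4}$. Therefore $\mu$ has a continuous, positive density there.
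\end{proof}

\subsection{The proof of (iii)}

Let $N\subset\mathbb S^1$ be the closure of the set of outer unit normals at the smooth points of $\bd C$. The components of $\mathbb S^1\setminus N$ are called \emph{gaps}. As $C$ is not smooth, there is a gap, and by assumption $N$ has at least twelve elements. An \emph{$N$-polygon} is a polygon with side normals in $N$. Let
\[
\conv_NX=\{x:\langle x,\nu\rangle\leq h_X(\nu)\text{ for all }\nu\in N\},
\]
and define $\hat a_n^N(K)$ and maximal sets by means of this hull.

If $\lambda\to\infty$ and $X_\lambda\to X$, then $\conv_{\lambda C}X_\lambda\to\conv_NX$. Indeed, translates of $\lambda C$ are intersections of half-planes with normals in $N$, and every half-plane with the normal of a smooth point is a limit of such translates. Hence $\hat a_n^{\lambda C}(\conv_{\lambda C}K)\to\hat a_n^N(K)$ for every $N$-polygon $K$. By scaling, it suffices to find an $N$-polygon $K$ with
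\begin{equation}\label{eq:goal}
\hat a_4^N(K)+\hat a_6^N(K)>2\hat a_5^N(K).
\end{equation}

We use three simple properties of $N$-hulls.
\begin{itemize}
\item[(N1)] If $X$ lies on the boundary of an $N$-polygon, then $\conv_NX$ arises from $\conv X$ by erecting a triangle on each side whose normal is in a gap. The normals of its two new sides are the ends of the gap. Call their common point the apex; for a side with normal in the interior of $N$, call the midpoint the apex. For sides of these two kinds, (\ref{eq:grad}) and Remark~\ref{rem:first} remain valid.
\item[(N2)] Call a vertex \emph{proper} if the interior of its normal cone meets $N$. Every proper vertex of $\conv_NX$ belongs to $X$.
\item[(N3)] Adding to $X$ points within a small distance $r$ of $\conv_NX$ increases the area of the hull by $O(r)$. Indeed, the new hull lies in a homothetic copy of the old one with ratio $1+O(r)$. The constants depend only on the inradius and the diameter.
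\end{itemize}

Our polygons $K$ will be $o$-symmetric. Let $(\nu'',-\nu')$ be a gap, and let a maximal $5$-set $X$ split into two chains $Y,Z$ of three and two consecutive points. Assume that in each of $Y\cup Z$, $Y\cup(-Y)$ and $Z\cup(-Z)$, the two chains are joined by sides with normals in this gap and in its opposite. Then each of the three hulls is a parallelogram with normals $\pm\nu',\pm\nu''$ from which two corner regions are removed, one determined by each chain. Comparing the parallelograms, we find that the difference of the two sides of (\ref{eq:goal}) is at least
\begin{equation}\label{eq:swap}
\frac{2\bigl(h_X(\nu')-h_X(-\nu')\bigr)\bigl(h_X(\nu'')-h_X(-\nu'')\bigr)}{|\det(\nu',\nu'')|}.
\end{equation}
It remains to make this quantity positive.

\medskip
\emph{Case 1}: $N$ is finite. Choose $\nu_1,\dots,\nu_6\in N$, in this order in an open half-circle, such that $(\nu_3,\nu_4)$ and $(\nu_6,-\nu_1)$ are gaps. After a linear transformation and rescaling, these normals are
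\[
(\lambda_1,-1),\ (1,0),\ (\lambda_3,1),\ (1,\lambda_4),\ (0,1),\ (-1,\lambda_6),
\]
where $\lambda_i>0$, $\Gamma=\lambda_3\lambda_4-1>0$ and $\Gamma'=\lambda_1\lambda_6-1>0$. By the Cauchy--Schwarz inequality,
\[
\Bigl(\frac{\lambda_4}{\Gamma}+\frac{\lambda_6}{\Gamma'}\Bigr)\Bigl(\frac{\lambda_3}{\Gamma}+\frac{\lambda_1}{\Gamma'}\Bigr)>\Bigl(\frac1\Gamma+\frac1{\Gamma'}\Bigr)^2 .
\]
Hence there are $w,w'>0$ and real numbers $\zeta,\zeta'$ with
\begin{equation}\label{eq:zeta}
\frac{w'-\lambda_6w}{\Gamma'}<\zeta<\frac{\lambda_4w-w'}{\Gamma},\qquad
\frac{w-\lambda_1w'}{\Gamma'}<\zeta'<\frac{\lambda_3w'-w}{\Gamma}.
\end{equation}

Let $K$ be the $o$-symmetric $12$-gon with normals $\pm\nu_i$ determined as follows. Sides $3$ and $4$ meet at $m=(1,1)+\varepsilon(\zeta,\zeta')$, sides $-6$ and $1$ meet at $m'=(1,-1)$, and sides $2$ and $5$ have lengths $\varepsilon w$ and $\varepsilon w'$. As $\varepsilon\to0$, sides $2$ and $5$ shrink to points $p$ and $p'$, and $K$ tends to the octagon $\conv_N\{\pm p,\pm p'\}$. Take a convergent sequence of maximal $5$-sets $X$. By (N2), four points of $X$ tend to $\pm p,\pm p'$. Let $e$ be the fifth point, and put $r_{\pm i}=h_K(\pm\nu_i)-h_X(\pm\nu_i)$.

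In the limit, sides $1$ and $3$ have the same horizontal extent $H$, and sides $4$ and $6$ have the same vertical extent $H'$. The area of $K\setminus\conv_NX$ is at least
\[
(1+o(1))\bigl(H(r_1+r_3+r_{-1}+r_{-3})+H'(r_4+r_6+r_{-4}+r_{-6})\bigr).
\]
It is also at most $(Hw+H'w')\varepsilon+O(\varepsilon^2)$. To see this, take $-m$, the end of side $-2$ on side $-1$, the end of side $-5$ on side $-6$, and a point on each of sides $2$ and $5$.

Unless $e$ tends to side $1$ or side $3$, a single point of $X$ determines $r_1$ and $r_3$, and then $r_1+r_3\geq\varepsilon w$. Analogous statements hold for the other three pairs. So $e$ must approach sides of two different pairs; that is, it tends to $\pm m$ or $\pm m'$.

Assume that $e\to-m$. Then the two estimates force $r_{-1},r_{-6}=o(\varepsilon)$. By Remark~\ref{rem:first}, the points $x,x'\in X$ near $p,p'$ lie on sides $2$ and $5$. Thus $r_1+r_3=\varepsilon w$ and $r_4+r_6=\varepsilon w'$. The first coordinate of $d(x)$ is
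\[
\varepsilon\zeta+\frac{r_4-\lambda_4r_3}{\Gamma}-\frac{r_{-6}-\lambda_6r_1}{\Gamma'} .
\]
If $r_1=o(\varepsilon)$ along a subsequence, this is negative by (\ref{eq:zeta}). Then $x$ is the upper end of side $2$, so $r_1=\varepsilon w$, a contradiction. Thus $r_1\geq c\varepsilon$ for some $c>0$. In the same way, the upper bound on $\zeta'$ gives $r_6\geq c\varepsilon$. Hence (\ref{eq:swap}) is positive for the gap $(\nu_6,-\nu_1)$.

If $e\to-m'$, the same argument with the lower bounds in (\ref{eq:zeta}) gives $r_{-3},r_4=o(\varepsilon)$ and $r_3,r_{-4}\geq c\varepsilon$. Then (\ref{eq:swap}) is positive for the gap $(\nu_3,\nu_4)$. In the other two cases we replace $X$ by $-X$.

\medskip
\emph{Case 2}: $N$ is infinite. Choose $\nu_1,\nu_2,\nu,\nu_5,\nu_6\in N$, in this order in an open half-circle, such that $\nu$ is an accumulation point of $N$ and $(\nu_6,-\nu_1)$ is a gap. This is possible, since $N$ either contains an arc or has infinitely many gaps. Let $t_i$ and $v$ be the unit tangent vectors belonging to $\nu_i$ and $\nu$. Choose positive multiples $v_1,v_6$ of $t_1,t_6$ such that
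\begin{equation}\label{eq:bal}
v_1+\tfrac9{20}v\parallel t_2,\qquad v_6+\tfrac9{20}v\parallel t_5 .
\end{equation}

Take $\nu_3,\nu_4\in N$ close to $\nu$, in this order, with a point of $N$ strictly between them. The middle half of the arc $\nu_3\nu_4$ contains the midpoint of a gap or an interior point of $N$. Choose positive multiples $v_3,v_4$ of $t_3,t_4$, with $|v_3|+|v_4|=1$, such that this point is the normal belonging to $v_3+v_4$. As $\nu_3,\nu_4\to\nu$, we eventually have $|v_3|,|v_4|\in[\frac15,\frac45]$, and both vectors $u^\pm$ of a side equal to $v_3+v_4$ tend to $v/2$.

Let $K_\varepsilon$ be the $o$-symmetric polygon with consecutive side vectors $v_1$, $\varepsilon t_2$, $v_3$, $v_4$, $\varepsilon t_5$, $v_6$ and their negatives. Denote its sides $v_3$ and $v_4$ by $[p',y]$ and $[y,p]$.

\begin{Claim}\label{cl:K0}
If $\nu_3,\nu_4$ are close enough to $\nu$, then the only maximal $5$-sets in $K_0$ are $\{\pm p,\pm p',y\}$ and its negative.
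\end{Claim}

\begin{proof}
Let $P=\conv_N\{\pm p,\pm p'\}$. The vertex $y$ is proper, so adding it to $P$ gains an area $G>0$. The gained region consists of two triangles, spanned by $y$, the apex of the side $p'p$ of $P$, and one of $p',p$. Hence the angles between $\bd K_0$ and $\bd P$ at $p$ and $p'$ are $O(G)$.

Let $\nu_3,\nu_4\to\nu$, and take a convergent sequence of maximal sets $X$. By (N2), four points of $X$ approach $\pm p,\pm p'$. The fifth point $e$ stays away from the sides $\pm v_1,\pm v_6$. Indeed, otherwise $X$ lies within distance $o(G)$ of $P$, and is not maximal by (N3).

Suppose that the point $x\in X$ near $p$ is on $[y,p]$ and $x\neq p$. Adding $p$ to $X$ pushes out the side with normal $\nu_6$, and gains an area at least $c|x-p|$. The distance of $x$ from the segment joining $p$ to the predecessor of $x$ is $o(|x-p|)$. So, by (N3), removing $x$ afterwards loses only $o(|x-p|)$. This contradicts maximality. Hence $x\in P$, and likewise $X\setminus\{e\}\subset P$. Thus $\conv_NX$ is contained in, and so equal to, the hull of $P$ and one of $\pm y$. The claim follows from (N2).
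\end{proof}

Fix $\nu_3,\nu_4$ close enough to $\nu$, and let $\varepsilon\to0$. We may assume that maximal sets $X$ in $K_\varepsilon$ converge to the first set in Claim~\ref{cl:K0}. Since $\frac12>\frac9{20}$, Remark~\ref{rem:first} and (\ref{eq:bal}) show that $-p,-p'\in X$. Let $x',e,x$ be the points of $X$ near $p',y,p$. Neither $x'$ nor $x$ is in the relative interior of the side $v_1$ or $v_6$, since moving it to the nearby end of that side would enlarge the hull.

Suppose that $x'\in[p',y]$, and let $X_1=\{-p,-p',p',y,x\}$. Then $e$ is within distance $O(\varepsilon|e-y|)=o(\varepsilon)$ of $\conv X_1$. By (N3),
\[
\area(\conv_NX)\leq\area(\conv_NX_1)+o(\varepsilon).
\]
Now replace $p'$ in $X_1$ by $p'-\varepsilon t_2$. The side with normal $\nu_1$ moves out, and at most the triangle spanned by $\varepsilon t_2$ and $v_3$ is lost. So the area grows by at least
\[
\varepsilon\det\bigl(v_1+\tfrac12v_3,\,t_2\bigr)+O(\varepsilon^2).
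\]
The determinant is positive by (\ref{eq:bal}), as $\frac12|v_3|\leq\frac25<\frac9{20}$. This contradicts maximality.

Therefore $h_X(\nu_1)>\langle p',\nu_1\rangle=h_X(-\nu_1)$. Symmetrically, $h_X(\nu_6)>h_X(-\nu_6)$. Thus (\ref{eq:swap}) is positive, and the proof of Theorems~\ref{thm:main} and \ref{thm:where} is complete.

\section{Proof of Theorems~\ref{thm:elliptic} and \ref{thm:threshold}}\label{sec:appl}

Consider a $C$-triangle $pqz$, with the notation of Definition~\ref{defn:T} and (\ref{eq:st}). By the inequality between the arithmetic and geometric means, (\ref{eq:T}) holds if
\begin{equation}\label{eq:amgm}
4k_1k_2=\frac{4\kappa_p\kappa_ql_pl_q}{\sin^2\vartheta}\geq\sigma\tau .
\end{equation}
If the normal angles of the side $pq$ fill $[0,\vartheta]$, then
\begin{equation}\label{eq:l}
l_p\sin\vartheta=\int_0^\vartheta\rho(\varphi)\sin(\vartheta-\varphi)\,d\varphi,\qquad l_q\sin\vartheta=\int_0^\vartheta\rho(\varphi)\sin\varphi\,d\varphi .
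\end{equation}
In other words, $l_p=\rho_p\tan\frac\vartheta2$ and $l_q=\rho_q\tan\frac\vartheta2$, where $\rho_p$ and $\rho_q$ are the means of $\rho$ on $[0,\vartheta]$ with weights $\sin(\vartheta-\varphi)$ and $\sin\varphi$.

\subsection{The proof of Theorem~\ref{thm:elliptic}}

Let $\ell$ be the linear combination of $\cos\varphi$ and $\sin\varphi$ that agrees with $\rho^{-1/3}$ at $0$ and $\vartheta$. Support functions are sublinear, so $\rho\geq\ell^{-3}$ on $[0,\vartheta]$. Since $(\sin\varphi/\ell)'=\ell(0)/\ell^2$, formula (\ref{eq:l}) and symmetry give
\[
l_q\geq\frac{\sin\vartheta}{2\ell(0)\ell(\vartheta)^2},\qquad l_p\geq\frac{\sin\vartheta}{2\ell(0)^2\ell(\vartheta)} .
\]
As $\kappa_p=\ell(0)^3$ and $\kappa_q=\ell(\vartheta)^3$, we obtain $4k_1k_2\geq1>\sigma\tau$. Theorem~\ref{thm:main} finishes the proof.

\subsection{The proof of part (a) of Theorem~\ref{thm:threshold}}

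The function $(\log\rho)'$ has a zero. So, if $\delta$ is small, after scaling we have $\frac12\leq\rho\leq2$.

\begin{Claim}\label{cl:gap}
There are absolute constants $c,\vartheta_0>0$ such that if $\frac12\leq\rho\leq2$ and $\vartheta\leq\vartheta_0$, then $1-\sigma\tau\geq c\vartheta^{3/2}$.
\end{Claim}

\begin{proof}
All constants in this proof are absolute. The lengths $l_p,l_q$ are of order $\vartheta$, and $\Delta$ is of order $\vartheta^3$. Let $L=\max\{|z-p|,|z-q|\}$, and let $\Lambda$ be a large constant.

\emph{Case 1}: $L\geq\Lambda\sqrt\vartheta$. The $C$-triangle contains the $C$-hull of a chord of length $L$, and hence a Euclidean disk of radius $c_1L^2$ centered on this chord. The hexagon $pmqm'zm''$ lies within distance $O(\vartheta)$ of the convex angular region $m'mm''$. So this region contains the concentric disk of radius $c_1L^2/2$, whose center is at distance $O(L)$ from $m$. Therefore its angle $\psi=\pi-\vartheta-\alpha-\beta$ is at least $c_2L$. By (\ref{eq:st}),
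\[
1-\sigma\tau=\frac{\sin\psi\sin\vartheta}{\sin(\alpha+\vartheta)\sin(\beta+\vartheta)}\geq\sin\vartheta\,\sin\bigl(\min\{\psi,\tfrac\pi2\}\bigr),
\]
where for $\psi>\frac\pi2$ we used that $\sin(\alpha+\vartheta)\leq\sin\psi$. The claim follows in this case.

\emph{Case 2}: $L<\Lambda\sqrt\vartheta$. Now all sides have length $O(\sqrt\vartheta)$, so $\det(u_1,b)=O(\vartheta^{3/2})$. By (\ref{eq:st}), it suffices to show that $\det(a,u_2)\leq9\det(a,b)$.

Let the sides $qz$ and $zp$ turn by the angles $\vartheta'$ and $\vartheta''$. Applying a reflection if necessary, we may assume that $\vartheta'\leq\vartheta''$. Put $u_3=u^-(q,z)$ and $u_4=u^+(q,z)$. By (\ref{eq:l}), $|u_3|\leq4|u_4|$. The counterclockwise angle $\chi$ from $u_4$ to $a$ exceeds $\vartheta''$, and the one from $u_3$ to $a$ is $\chi+\vartheta'\leq2\chi$.

If $\det(a,u_3)<0$, then $\chi+\vartheta'<\pi$, and so $\sin(\chi+\vartheta')\leq2\sin\chi$. Hence
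\[
-\det(a,u_3)\leq-8\det(a,u_4)\leq8\det(a,b),
\]
where the last step uses $\det(a,b+u_4)=\det(a,z-m)>0$. The resulting bound is trivial if $\det(a,u_3)\geq0$. Since $u_2=b-u_3$, we are done.
\end{proof}

Let $g=\log\rho$. For $0\leq\varphi\leq\vartheta$,
\[
g(\varphi)+g(\vartheta-\varphi)-g(0)-g(\vartheta)=\int_0^\varphi\bigl(g'(t)-g'(t+\vartheta-\varphi)\bigr)dt\geq-\delta\vartheta^{3/2}.
\]
Averaging with the weight $\sin\varphi$ and using Jensen's inequality, we get
\[
4k_1k_2=\frac{\rho_p\rho_q}{\rho(0)\rho(\vartheta)\cos^4(\vartheta/2)}\geq\frac{\exp(-\delta\vartheta^{3/2})}{\cos^4(\vartheta/2)} .
\]
Choose $\delta\leq c$ so small that $\exp(-\delta\pi^{3/2})\geq\cos^4(\vartheta_0/2)$. Then (\ref{eq:amgm}) follows from Claim~\ref{cl:gap} if $\vartheta\leq\vartheta_0$, and from $\sigma\tau<1$ otherwise. By Theorem~\ref{thm:main}, $C$ has the Dowker property.

\subsection{The proof of part (b) of Theorem~\ref{thm:threshold}}

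By Theorems~\ref{thm:main} and \ref{thm:where}, the set in question consists of the disks violating (\ref{eq:T}) for some triangle. It is open, since such a violation persists under small uniform changes of $\rho$.

To prove density, let $C\in\KK_o^s$. There are arbitrarily short intervals on which $\rho$ attains its maximum at both ends. Indeed, either $\rho$ is constant on some interval, or the components of $\{\rho<\min\rho+t\}$ containing a fixed minimum point shrink to this point as $t\to0$. Write such an interval as $[0,\vartheta]$.

Fix a nonzero $C^\infty$ function $\phi\geq0$ supported in $(0,1)$, and a large constant $\Lambda$. Subtract $\Lambda\vartheta^{3/2}\phi(\varphi/\vartheta)$ from $\rho$ on this interval, and do the same on the antipodal one. For small $\vartheta$ the new function is positive and $\pi$-periodic, so it defines a disk $C'\in\KK_o^s$. The distance of $C'$ from $C$ is $O(\Lambda\vartheta^{7/2-s})$, which tends to $0$ with $\vartheta$.

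Let $pq$ be the arc of $\bd C'$ belonging to $[0,\vartheta]$. By (\ref{eq:l}), both $\kappa_pl_p$ and $\kappa_ql_q$ are at most $(1-c\Lambda\vartheta^{3/2})\tan\frac\vartheta2$ for some $c>0$. Let $z$ be the point at distance $\sqrt\vartheta$ from $p$ on the inner normal. The $C'$-arcs $qz$ and $zp$ have lengths and turning angles of order $\sqrt\vartheta$. So $pqz$ is a $C'$-triangle with $\alpha,\beta=\frac\pi2+O(\sqrt\vartheta)$. The left-hand side of (\ref{eq:T}) is then at most
\[
2(1-c\Lambda\vartheta^{3/2})\tan\tfrac\vartheta2\,\bigl(\cot\vartheta+O(\sqrt\vartheta)\bigr)\leq(1-c\Lambda\vartheta^{3/2})\bigl(1+O(\vartheta^{3/2})\bigr).
\]
Once $\vartheta$ is small, $c$ and the implied constants do not depend on $\Lambda$. For large $\Lambda$ and small $\vartheta$ this bound is less than $1$, which completes the proof.

\section{Open questions}\label{sec:open}

The only case missing from Theorem~\ref{thm:main} is the following.

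\begin{Problem}
Which $o$-symmetric decagons satisfy $(D_4)$?
\end{Problem}

For smooth disks the conditions $(D_n)$ are equivalent to each other, while for polygons they are not.

\begin{Problem}
Let $C\in\KK_o$ be neither smooth nor a polygon. Does $C$ violate $(D_n)$ for every $n\geq4$?
\end{Problem}

\end{document}
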